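\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large\bf Grazing-sliding bifurcations of figure eight loops in planar Filippov systems without symmetry or hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the figure eight loop formed by two cycles that graze the discontinuity boundary of a planar Filippov system at a fold-fold. Chen, Fang and Li unfolded this loop when the cycles are hyperbolic and both the system and its perturbations are $\mathbb Z_2$-symmetric. We first remove the symmetry and describe the resulting three-parameter bifurcation. We then allow cycles of arbitrary multiplicities $m^+,m^-$ and an outer return map of arbitrary multiplicity $r$. Outside one resonance, which symmetric loops never satisfy, the maximal number of bifurcating crossing cycles is exactly $r+1$. The maximal number of cycles of all types is exactly $m^++m^-+r+2$ or $m^++m^-+r+1$, according to three explicit signs. At the resonance the first formula can fail: for $r=2$ the number jumps from three to five when the larger multiplier reaches an algebraic threshold close to $3244$.
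\end{abstract}

\section{Introduction}

Dry friction, relay control and threshold policies in population models lead to differential equations whose right-hand side jumps across a curve \cite{F,MD}. With this curve taken as the $x$-axis $\Sigma$, a planar {\it Filippov system} is given by
\begin{equation}\label{sys}
Z=\begin{cases}Z^+=(f^+,g^+)&\text{in }\Sigma^+=\{y>0\},\\ Z^-=(f^-,g^-)&\text{in }\Sigma^-=\{y<0\}.\end{cases}
\end{equation}
A {\it grazing-sliding bifurcation} takes place when a cycle of $Z^+$ or $Z^-$ touches $\Sigma$. In codimension one the cycle is hyperbolic, its contact is quadratic, and the other field is transverse to $\Sigma$. This case was classified in \cite{KRG}.

Later work weakens these conditions for a single grazing cycle. Non-hyperbolic cycles in codimension two are treated in \cite{CD}. A hyperbolic cycle grazing at a fold-fold is studied in \cite{LHZ}, and its bifurcation diagrams are given in \cite{LC}. For a hyperbolic cycle through a tangent point of higher multiplicity, \cite{FC,CFL2} give lower bounds for the numbers of crossing and sliding cycles. Other closed connections through tangent points are unfolded in \cite{AGN,CLL}.

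When both fields have a cycle grazing at the same point, the two cycles form a figure eight loop. Near-Hamiltonian perturbations of such loops are studied with Melnikov functions in \cite{LH}, and their Conley index is considered in \cite{CLR}. The closest work to ours is that of Chen, Fang and Li \cite{CFL}. They assume that the cycles are hyperbolic and that the system and its perturbations are $\mathbb Z_2$-symmetric, and they obtain a two-parameter diagram in which up to five cycles coexist. This leaves open what happens when the symmetry is broken, and how many cycles a non-hyperbolic loop produces.

We address both questions for $C^\infty$ systems. First, we list the cycles and sliding homoclinic orbits near a generic figure eight loop under arbitrary perturbations. The diagram of \cite{CFL} is the symmetric slice of this list. Second, we find the exact number of cycles produced by any non-resonant loop of finite multiplicities, which includes every symmetric loop whose cycles have finite multiplicity. Third, we settle the least degenerate resonant case and find that the number of crossing cycles depends on the size of the multipliers. For more degenerate resonant loops with multipliers far from $1$ we obtain only bounds.

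The main difficulty is that, without symmetry, the displacement function has two square-root singularities that merge as the perturbation vanishes. We control its Wronskians uniformly in the relative position of these singularities, by showing that their limits are determinants of positive definite moment matrices. Displacement functions are used as in \cite{AGN,LC,CFL}, and the counting of zeros by differentiation and division is classical \cite{KS,R}. Our lower bounds adapt the method of stability switching, see \cite{HZ}.

Section 2 fixes the terminology and Section 3 states the results. Section 4 contains preliminary lemmas, Sections 5--7 contain the proofs, and Section 8 gives an example.

\section{Notions}

The fields $Z^\pm$ are $C^\infty$ on a closed disc centered at the origin $O$, and pairs $Z=(Z^+,Z^-)$ carry the $C^\infty$ topology. Only a neighborhood of the loop will matter, so perturbations are tacitly cut off outside it. We call $Z$ {\it symmetric} if $Z^-(x,y)=-Z^+(-x,-y)$. A point $(x,0)$ of $\Sigma$ is identified with $x$.

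Orbits follow Filippov's convention \cite{F}. They cross $\Sigma$ where $g^+g^->0$. Where $g^+g^-<0$ they slide according to
\begin{equation}\label{slide}
\dot x=\frac{f^+g^--f^-g^+}{g^--g^+}.
\end{equation}
A sliding segment is {\it stable} if $g^+<0<g^-$ on it, and a repelling zero of \eqref{slide} on such a segment is a {\it pseudo-saddle}. A {\it fold} of $Z^\pm$ is a point of $\Sigma$ where $g^\pm=0$ and $f^\pm g^\pm_x\ne0$. A common fold of both fields is a {\it fold-fold}.

A {\it cycle} is a periodic orbit that is a Jordan curve. As in \cite{CFL}, a cycle is
\begin{itemize}
\item {\it standard} if it does not meet $\Sigma$;
\item {\it crossing} if it meets $\Sigma$, and only at crossing points;
\item {\it sliding} if it contains a sliding segment;
\item {\it grazing} or {\it critical crossing} if it contains a fold but no sliding segment, and visits one or both of the zones $\Sigma^\pm$, respectively.
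\end{itemize}
An orbit visiting one zone is {\it one-zonal}, and an orbit visiting both is {\it two-zonal}. A {\it sliding homoclinic orbit} leaves a pseudo-saddle along the sliding segment and returns to it.

Let $\Upsilon_0$ be a loop of $Z_0$. Its {\it cyclicity} $\Cyc$ is the least integer $K$ such that, for some neighborhoods $\mathcal A$ of $\Upsilon_0$ and $\mathcal U$ of $Z_0$, every $Z\in\mathcal U$ has at most $K$ cycles in $\mathcal A$. Counting only crossing cycles gives the {\it crossing cyclicity} $\Cyc_c$.

\section{Main results}

Our standing assumption is the following.
\begin{description}
\item[(H)] For each sign, $Z_0^\pm$ has an anticlockwise periodic orbit $\Gamma^\pm\subset\Sigma^\pm\cup\{O\}$ through $O$, and $O$ is a fold of $Z_0^\pm$.
\end{description}
Then $f_0^+>0>f_0^-$ and $g^\pm_{0x}>0$ at $O$, and $\Upsilon_0=\Gamma^+\cup\Gamma^-$ is a figure eight loop.

For $Z$ near $Z_0$, the field $Z^\pm$ has a unique fold $p^\pm$ near $O$. Let $H^\pm$ be the first integral of $Z^\pm$ near $O$ with $H^\pm(p^\pm,y)=-2y\,(f^\pm/g_x^\pm)(p^\pm,0)$. Then
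\[
h^\pm(x):=H^\pm(x,0)=(x-p^\pm)^2\bigl(1+\mathcal O(x-p^\pm)\bigr).
\]
Let $P^\pm$ be the Poincar\'e map of the smooth field $Z^\pm$ along $\Gamma^\pm$, written in the coordinate $u=H^\pm$. Suppose that $\pm(x-p^\pm)\ge0$ and $P^\pm(h^\pm(x))\ge0$. Then the orbit of $Z^\pm$ from $x$ lands on $\Sigma$ after one turn, at the point $T^\pm(x)$ determined by
\begin{equation}\label{T}
h^\pm(T^\pm(x))=P^\pm(h^\pm(x)),\qquad \pm(T^\pm(x)-p^\pm)\le0 .
\end{equation}
The maps $T^\pm$ are decreasing, and $R=T^-\circ T^+$ is the {\it outer return map}.

For $Z_0$, put $\lambda^\pm=(P_0^\pm)'(0)$. The map $R_0$ is smooth for $x\ge0$, and $R_0'(0)=\sqrt{\lambda^+\lambda^-}$. Define the multiplicities $m^\pm,r$, which may be infinite, by
\[
P_0^\pm(u)-u=c^\pm u^{m^\pm}+\cdots,\qquad R_0(x)-x=c^0x^r+\cdots,\qquad c^\pm,c^0\ne0,
\]
and set
\[
s^\pm=\sgn c^\pm,\qquad s^0=(-1)^{r-1}\sgn c^0 .
\]
Thus $r=1$ if and only if $\lambda^+\lambda^-\ne1$. We call the loop {\it resonant} if $\lambda^+\lambda^-=1$ and $\lambda^+\ne1$. A symmetric loop has $\lambda^+=\lambda^-$ and is never resonant.

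The unfolding parameters are
\[
\beta_0=p^+-p^-,\qquad \beta_\pm=P^\pm(0).
\]
The {\it reversal} $(x,y,t)\to(-x,y,-t)$ preserves {\bf(H)}. It inverts $P^\pm$ and replaces $R_0$ by a conjugate of its inverse. Hence it keeps $m^\pm,r$ and changes the signs of $\beta_0,s^\pm,s^0$, and it suffices to describe the case $\beta_0\ge0$.

For $\beta_0>0$ the segment $(p^-,p^+)$ is stable and contains a unique pseudo-saddle $q$, see Lemma~\ref{folds}. For $\beta_0=0$ put $q=p^+$. Define $a_\pm=h^\pm(q)$, $b_\pm=h^\pm(p^\mp)$ and
\[
\nu_\pm=\begin{cases}P^\mp\bigl(h^\mp(T^\pm(p^\pm))\bigr)&\text{if }\beta_\pm\ge b_\pm,\\ \beta_\mp&\text{if }\beta_\pm\le b_\pm.\end{cases}
\]
If $\beta_\pm\ge b_\pm$ for at least one sign, put $\iota=\sgn(\nu_\pm-b_\mp)$ for that sign. By Lemma~\ref{zeros} the choice of sign is irrelevant. Otherwise put $\iota=-1$. Finally, let $\Delta$ be the minimum of $P^-(h^-(T^+(x)))-h^-(x)$ over the small $x\ge p^+$ with $T^+(x)\le p^-$.

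\begin{thm}\label{diagram}
Assume {\bf(H)} and $\lambda^+\lambda^-\ne1$. For every sufficiently small neighborhood $\mathcal A$ of $\Upsilon_0$ there is a neighborhood $\mathcal U$ of $Z_0$, on which $(\beta_0,\beta_+,\beta_-)$ takes all sufficiently small values, such that the following statements hold in $\mathcal A$ for $Z\in\mathcal U$ with $\beta_0\ge0$.
\begin{itemize}
\item[\rm(1)] $Z^\pm$ has a grazing cycle if and only if $\beta_\pm=0$. If $\lambda^\pm\ne1$, there is a standard cycle in $\Sigma^\pm$ if and only if $(\lambda^\pm-1)\beta_\pm>0$. It is unique and hyperbolic, with the stability of $\Gamma^\pm$.
\item[\rm(2)] Let $\beta_0=0$. There is one hyperbolic crossing cycle if $(\lambda^+\lambda^--1)\iota<0$, and no crossing cycle otherwise. There is a critical crossing cycle if and only if $\iota=0$ and $(\beta_+,\beta_-)\ne(0,0)$.
\item[\rm(3)] Let $\beta_0>0$.
\begin{itemize}
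\item[\rm(3a)] $p^\pm$ lies on a one-zonal sliding cycle if and only if $0<\beta_\pm<a_\pm$.
\item[\rm(3b)] $p^\pm$ lies on a two-zonal cycle if and only if $\beta_\pm>a_\pm$ and $a_\mp<\nu_\pm\le b_\mp$. This cycle is critical crossing if $\beta_\pm\ge b_\pm$ and $\nu_\pm=b_\mp$, and sliding otherwise.
\item[\rm(3c)] The orbit leaving $q$ towards $p^\pm$ is homoclinic if and only if either $\beta_\pm=a_\pm$ (one-zonal), or $\beta_\pm>a_\pm$ and $\nu_\pm=a_\mp$ (two-zonal).
\item[\rm(3d)] If $\lambda^+\lambda^-<1$, there is one crossing cycle for $\iota=1$, hyperbolic and stable, and none for $\iota\le0$.
\item[\rm(3e)] If $\lambda^+\lambda^->1$, there is one crossing cycle for $\iota\le0$, hyperbolic and unstable. For $\iota=1$ there are two hyperbolic crossing cycles if $\Delta<0$ (the inner one stable, the outer one unstable), one double crossing cycle if $\Delta=0$, and none if $\Delta>0$.
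\end{itemize}
\end{itemize}
No other cycle meets $\Sigma$. With $\kappa^\pm=|g^\pm_{0x}/f_0^\pm|(O)$, we have as $Z\to Z_0$
\begin{equation}\label{asy}
a_\pm\sim\Bigl(\frac{\kappa^\mp\beta_0}{\kappa^++\kappa^-}\Bigr)^2,\quad b_\pm\sim\beta_0^2,\quad
\nu_\pm-\beta_\mp\sim\lambda^\mp\bigl(\sqrt{\beta_\pm}-\sqrt{b_\pm}\bigr)^2\ \text{ for }\beta_\pm>b_\pm .
\end{equation}
At a double crossing cycle there are $X,Y>0$ such that, up to a factor $1+o(1)$ in each term,
\begin{equation}\label{double}
(X+1)(Y+1)=\lambda^+\lambda^-XY,\quad \frac{\beta_+}{\beta_0^2}=(Y+1)^2-\lambda^+X^2,\quad \frac{\beta_-}{\beta_0^2}=(X+1)^2-\lambda^-Y^2 .
\end{equation}
\end{thm}

For symmetric $Z$, the parameters $\beta_1,\beta_2$ of \cite{CFL} satisfy $\beta_0=2\beta_1$ and $\beta_+=\beta_-\sim2(\lambda^+-1)\beta_2/\kappa^+$. The conditions $\beta_+=a_+$ and $\beta_+=b_+$ are then their curves $\psi_5$ and $\psi_3$. After reversal, these conditions and \eqref{double} give $\psi_4,\psi_2$ and $\psi_1$. Without symmetry new portraits occur. For instance, a one-zonal sliding cycle can coexist with a two-zonal one.

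The next theorem needs no hyperbolicity.

\begin{thm}\label{main}
Assume {\bf(H)}, that the loop is not resonant, and that $r<\infty$. Then
\begin{equation}\label{cc}
\Cyc_c=r+1.
\end{equation}
If moreover $m^\pm<\infty$, then
\begin{equation}\label{ct}
\Cyc=\begin{cases}m^++m^-+r+2&\text{if }s^+=s^-=s^0,\\ m^++m^-+r+1&\text{otherwise}.\end{cases}
\end{equation}
\end{thm}

For a symmetric loop the answer can be read from $Z_0^+$ alone. Let $\mu x^{2n+1}$ be the first nonzero odd term in the Taylor series of $h_0^+$, with $n=\infty$ if there is none.

\begin{thm}\label{sym}
Assume {\bf(H)}, that $Z_0$ is symmetric, and that $m=m^+<\infty$. Under arbitrary perturbations,
\[
\Cyc_c=\min\{2m,2n+1\},\qquad
\Cyc=\begin{cases}4m+1&\text{if }n\ge m,\\ 2m+2n+2&\text{if }n<m,\ \mu c^+<0,\\ 2m+2n+1&\text{if }n<m,\ \mu c^+>0.\end{cases}
\]
Both numbers are attained by symmetric perturbations.
\end{thm}

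The setting of \cite{CFL} is $m=1$. There the five cycles of the symmetric diagram remain the maximum when the symmetry is broken.

The resonance cannot be dropped from Theorem~\ref{main}. Put
\begin{equation}\label{w}
w_\rho(z)=2+2z^6+\rho(3z-z^3)+\rho^{-1}(3z^5-z^3),
\end{equation}
and let $\lambda_*$ be the least $\lambda>1$ for which $w_{\sqrt\lambda}$ has a positive zero. Numerically, $\lambda_*\approx3244$.

\begin{thm}\label{res}
Assume {\bf(H)}, that the loop is resonant, and that $r<\infty$. Let $\lambda=\max\{\lambda^+,\lambda^-\}$.
\begin{itemize}
\item[\rm(1)] We have $r+1\le\Cyc_c\le2r+2$. There is $\Lambda_r>1$, depending only on $r$, such that \eqref{cc} and \eqref{ct} hold for $\lambda<\Lambda_r$.
\item[\rm(2)] Let $r=2$. Then $\Cyc=5$ for every $\lambda$, in agreement with \eqref{ct}. However, $\Cyc_c=3$ for $\lambda<\lambda_*$ and $\Cyc_c=5$ for $\lambda\ge\lambda_*$.
\end{itemize}
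\end{thm}

We do not know the exact cyclicities of resonant loops with $r\ge3$ and $\lambda\ge\Lambda_r$.

\section{Preliminary lemmas}

We always fix a small $\delta>0$ first. We then take $\mathcal A$ so small that $|H^\pm|<\delta$ along all passages near $O$ inside $\mathcal A$, and finally take $\mathcal U$ small.

\begin{lm}\label{pert}
{\rm(a)} Every $C^\infty$-small change of $P^\pm$ near $0$ is realized by a small change of $Z^\pm$ supported away from $\Sigma$.

{\rm(b)} Let $\phi$ be close to the identity, with $\phi'(p^\pm)=1$. Pushing $Z^\pm$ forward by $(x,y)\mapsto(\phi(x),y)$ keeps $P^\pm$. It replaces $p^\pm$, $h^\pm$, $T^\pm$ by $\phi(p^\pm)$, $h^\pm\circ\phi^{-1}$, $\phi\circ T^\pm\circ\phi^{-1}$.
\end{lm}

\begin{proof}
Take a flow box on $\Gamma^\pm$ away from $\Sigma$, with coordinates $(s,u)$, $0\le s\le1$. Here $Z^\pm=\partial_s$, and $u$ is the value of $H^\pm$ carried forward from $O$. To obtain the map $\widetilde P^\pm$, replace the orbits in the box by $s\mapsto(s,u+\chi(s)\psi(u))$. The function $\chi$ equals $0$ near $s=0$ and $1$ near $s=1$, and $\psi$ is a cut-off of $(P^\pm)^{-1}\circ\widetilde P^\pm-\mathrm{id}$. This proves (a). Part (b) follows from the definitions.
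\end{proof}

In particular, translating $Z_0^\pm$ by $(\pm\beta_0/2,0)$ and adding $\beta_\pm$ to $P_0^\pm$ realizes any small $(\beta_0,\beta_+,\beta_-)$. This perturbation can be taken symmetric if $Z_0$ is symmetric and $\beta_+=\beta_-$.

We shall often use the following observation.
\begin{description}
\item[(M)] Suppose an orbit leaves $\Sigma$ with $H^\pm=u\ge0$ and $P^\pm(u)<0$. Then the iterates of $u$ under the increasing map $P^\pm$ decrease, so the orbit never meets $\Sigma$ again in $\mathcal A$.
\end{description}

\begin{lm}\label{folds}
Assume {\bf(H)} and $\beta_0>0$. Then $(p^-,p^+)$ is a stable sliding segment with a unique pseudo-equilibrium $q$, which is a pseudo-saddle. Each fold lies on at most one cycle, and $p^\pm$ lies on none if $\beta_\pm<0$. Statements {\rm(3a)--(3c)} and \eqref{asy} hold for any multipliers.
\end{lm}

\begin{proof}
On $(p^-,p^+)$ we have $g^+<0<g^-$. The numerator of \eqref{slide} is negative at $p^-$ and positive at $p^+$, and its derivative is close to $(f_0^+g^-_{0x}-f_0^-g^+_{0x})(O)>0$. So it has a unique zero $q$, which is repelling, and $\kappa^-(q-p^-)\sim\kappa^+(p^+-q)$. This and the expansions of $h^\pm$ and $P^\pm$ give \eqref{asy}.

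Forward orbits are unique, so a fold lies on at most one cycle. We follow the orbit of $p^+$, the case of $p^-$ being the same. For $\beta_+<0$ apply {\bf(M)}, and for $\beta_+=0$ the orbit is a grazing cycle. For $\beta_+>0$ it lands at $x_1=T^+(p^+)$, where $h^+(x_1)=\beta_+$. If $\beta_+<a_+$ it slides back to $p^+$, and if $\beta_+=a_+$ it hits $q$.

If $\beta_+>a_+$, the orbit enters $\Sigma^-$ at $x_2=\min\{x_1,p^-\}$ and comes back near $O$ with $H^-=\nu_+$. For $\nu_+<0$ apply {\bf(M)}. Otherwise it lands at $x_3=T^-(x_2)$. We have $x_3=q$ exactly when $\nu_+=a_-$. We have $x_3\in(q,p^+]$ exactly when $a_-<\nu_+\le b_-$, and then the orbit closes. It contains no sliding segment exactly when $x_1\le p^-$ and $x_3=p^+$.

If $x_3<q$, the orbit slides to $p^-$, and any later landing is at $T^-(p^-)\le x_3$. If $x_3>p^+$, monotonicity of $T^\pm$ shows that all later landings from above are $\le x_1$ and all those from below are $\ge x_3$. In neither case does the orbit reach $q$ or $p^+$.
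\end{proof}

We now construct the displacement function. From here on $r<\infty$, and
\[
\ell=r+1,\qquad k=\lceil\ell/2\rceil,\qquad d=\ell-k .
\]
Let $Q=(P^-)^{-1}$, $u_2=(P^+)^{-1}(0)$, $u_*=\max\{0,u_2\}$ and $J=[u_*,\delta]$. For $u\in J$ let $x\ge p^+$ solve $h^+(x)=u$, and put $x'=T^+(x)$ and $v=P^+(u)$. Define
\[
D(u)=h^-(x')-Q(h^-(x)).
\]
This function is continuous on $J$ and smooth on $(u_*,\delta]$. In this section $o(1)$ refers to the limit $(Z,u)\to(Z_0,0)$ with $u\in J$.

\begin{lm}\label{form}
We have
\begin{equation}\label{D}
D(u)=E(u)+U(u)\sqrt u\,B(u)+\sqrt v\,B(v),
\end{equation}
where $E,U$ are smooth on $J$ and $B$ is smooth on a fixed interval with left endpoint $0$. Each derivative of these functions differs by $o(1)$ from its value at $(Z_0,0)$. Moreover:
\begin{itemize}
\item[\rm(1)] $U_0(0)=1/\lambda^-$ and $\sgn B(0)=-\sgn\beta_0$.
\item[\rm(2)] If $\ell$ is even, then $E_0$ has order exactly $k$ at $0$ and $B_0=\mathcal O(u^k)$. If $\ell$ is odd, then $E_0=\mathcal O(u^k)$ and $B_0=\gamma u^d+\cdots$ with $\gamma\ne0$.
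\item[\rm(3)] $D(\delta)$ and $D'(\delta)$ have the sign of $c^0$, which is $(-1)^{r-1}s^0$.
\end{itemize}
\end{lm}

\begin{proof}
The function $\tau=\sgn(x-p^+)\sqrt{h^+(x)}$ is a smooth coordinate on $\Sigma$ that depends continuously on $Z$. An even smooth function $F(\tau)$ is a smooth function of $\tau^2\ge0$, with continuous dependence \cite{W}. This follows by iterating the identity $F'(\tau)/(2\tau)=\frac12\int_0^1F''(s\tau)\,ds$. Hence we can write $h^-=A(\tau^2)-\tau B(\tau^2)$.

The points $x,x'$ have $\tau=\sqrt u$ and $\tau=-\sqrt v$. So \eqref{D} holds with
\[
E=A(v)-\tfrac12\bigl[Q(A+\sqrt uB)+Q(A-\sqrt uB)\bigr],\qquad U=\tfrac12\int_{-1}^1Q'(A+s\sqrt uB)\,ds,
\]
where $A,B$ without argument are evaluated at $u$. The bracket and the integral are even in $\sqrt u$, hence smooth in $u$. Since $-B(0)$ is a positive multiple of $(h^-)'(p^+)$, we get (1).

For $Z_0$ we have $D_0=Q(h^-(R_0(x)))-Q(h^-(x))$. This has order $\ell$ in $x$, and hence in $\tau$, and its leading coefficient has the sign of $c^0$. This gives (3). In \eqref{D}, the term $E_0(\tau^2)$ is even in $\tau$ and the other terms are odd. If $B_0=\gamma u^j+\cdots$, the odd part starts with $\gamma\bigl(1/\lambda^-+(\lambda^+)^{j+1/2}\bigr)\tau^{2j+1}$. No cancellation is possible, and (2) follows.
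\end{proof}

Let $u_0$ be the least $u\in J$ for which $x\ge p^-$ and $x'\le p^-$.

\begin{lm}\label{zeros}
{\rm(1)} A cycle in $\mathcal A$ is standard, is crossing, or contains a fold. Standard and grazing cycles correspond to the fixed points $u<0$ and $u=0$ of $P^\pm$. Crossing cycles correspond to the zeros of $D$ in $(u_0,\delta]$, with multiplicities, and $D'<0$ at a zero means stability. For $\beta_0=0$, a cycle through the fold-fold is either grazing or the unique critical crossing cycle. The latter exists exactly when $D(u_0)=0$ and $(\beta_+,\beta_-)\ne(0,0)$.

{\rm(2)} If $\beta_0\ge0$, then $\sgn D(u_0)=\iota$.

{\rm(3)} If $\beta_0>0$, then $D'<0$ immediately to the right of $u_0$.
\end{lm}

\begin{proof}
(1) By reversal, the classification of cycles need only be checked for $\beta_0\ge0$. A cycle missing $\Sigma$ gives a periodic point of the increasing map $P^\pm$, hence a fixed point. A cycle that meets $\Sigma$ and contains no fold cannot slide, and by {\bf(M)} it lands at every turn. It gives a periodic point of the increasing map $R$, hence a fixed point. The points $x,x'$ are both crossing points exactly when $u>u_0$. Where $R$ is defined, $D=Q(h^-(R(x)))-Q(h^-(x))$ is a positive multiple of $R(x)-x$.

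If $\beta_0=0$, the same monotonicity shows that a non-grazing cycle through the fold-fold has one arc in each zone. Exactly one of $x,x'$ is then the fold-fold, so $u=u_0$.

(2) If $\beta_+\ge b_+$, then $u_0=0$ and $\sgn D(u_0)=\sgn(\nu_+-b_-)$. If $\beta_+\le b_+$, then $u_0$ corresponds to the point $x_0\ge p^+$ with $T^+(x_0)=p^-$, and $\sgn D(u_0)=\sgn(\beta_--h^-(x_0))$. This sign is negative when $\beta_-<b_-$. When $\beta_-\ge b_-$ it is the sign of $T^-(p^-)-x_0$, and applying $P^+\circ h^+$ shows that it is the sign of $\nu_--b_+$. Finally, if $\beta_+>b_+$ and $\beta_-\ge b_-$, then both $\nu_+-b_-$ and $\nu_--b_+$ are positive.

(3) We have
\[
D'(u)=(P^+)'(u)\frac{(h^-)'(x')}{(h^+)'(x')}-Q'(h^-(x))\frac{(h^-)'(x)}{(h^+)'(x)} .
\]
Here $(h^+)'(x')\ne0$ and $(h^-)'(x)>0$, because $x'\le p^-<p^+\le x$. At $u_0$ there are two possibilities. If $x=p^+$, then $D'\to-\infty$. If $x>p^+$, then $x'=p^-$, so the first term vanishes and $D'(u_0)<0$.
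\end{proof}

We say that $Z$ has {\it property} {\bf(C)} if $D'$ has at most $r$ zeros in $(u_*,\delta]$, counted with multiplicity. To establish it, put
\[
\eta=u-u_*,\qquad \theta=(\theta_1,\theta_2)=\Bigl(\frac\eta u,\frac\eta{u-u_2}\Bigr)\in\Theta:=\{\theta\in[0,1]^2:\max\{\theta_1,\theta_2\}=1\}.
\]
Note that $\theta_1=1$ when $\beta_+\ge0$. With $(\alpha)_i=\alpha(\alpha-1)\cdots(\alpha-i+1)$, define for $i>j\ge0$
\[
M_{ij}(\theta)=\bigl(j+\tfrac12\bigr)_i\Bigl[\frac1{\lambda^-}\theta_1^{\,i-j-1/2}+(\lambda^+)^{j+1/2}\theta_2^{\,i-j-1/2}\Bigr].
\]
Let $W_p=\det(M_{k+i,j})_{0\le i,j\le p}$ for $0\le p\le k-1$. For even $\ell$, let also $W_k=\det(M_{k+1+i,j})_{0\le i,j\le k-1}$.

\begin{lm}\label{wr}
If $W_0,\dots,W_d$ have no zeros on $\Theta$, then every $Z$ near $Z_0$ has property {\bf(C)}. If they have no zeros on the edge $\theta_1=1$, then every $Z$ near $Z_0$ with $\beta_+\ge0$ has it.
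\end{lm}

\begin{proof}
By Taylor's formula, $B(u)=\sum_{j<d}\gamma_ju^j+u^d\widetilde B(u)$, where $\widetilde B$ is smooth and depends continuously on $Z$. Thus $D=\sum_{j<d}\gamma_j\varphi_j+\varphi_d$, where
\[
\varphi_j=Uu^{j+1/2}+v^{j+1/2}\quad(j<d),\qquad \varphi_d=E+Uu^{d+1/2}\widetilde B(u)+v^{d+1/2}\widetilde B(v).
\]
Write $v=(u-u_2)V(u)$. The function $V$ has bounded derivatives and $V=\lambda^++o(1)$. For a function $F$ with bounded derivatives and $\zeta=u$ or $\zeta=u-u_2$, Leibniz's rule gives
\[
\eta^{\,i-\alpha}(\zeta^\alpha F)^{(i)}=(\eta/\zeta)^{i-\alpha}\bigl((\alpha)_iF+\mathcal O(\zeta)\bigr).
\]
For $i>\alpha$ the factor $(\eta/\zeta)^{i-\alpha}$ is at most $1$. Hence, uniformly in $\theta$,
\begin{equation}\label{lim}
\eta^{\,i-j-1/2}\varphi_j^{(i)}=M_{ij}(\theta)+o(1),\qquad j<d,\quad k\le i\le2k .
\end{equation}

If $\ell$ is odd, then $d=k-1$. Since $\eta^{\,i-d-1/2}E^{(i)}=o(1)$, formula \eqref{lim} also holds for $j=d$, with $\gamma M_{id}$ in place of $M_{id}$. If $\ell$ is even, then $d=k$, and the same rule gives
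\begin{equation}\label{last}
\varphi_k^{(k)}=E_0^{(k)}(0)+o(1),\qquad \eta^{\,i}\varphi_k^{(k+i)}=o(1)\quad(1\le i\le k),
\end{equation}
where $E_0^{(k)}(0)\ne0$.

Consider the Wronskian of $\varphi_0^{(k)},\dots,\varphi_p^{(k)}$ for $p\le d$. Multiply the row of $i$-th derivatives of the $\varphi_j$ by $\eta^{\,i-k}$, and multiply column $j$ by $\eta^{\,k-j-1/2}$ for $j\le k-1$. By \eqref{lim} and \eqref{last}, the result is a nonzero constant times $W_p(\theta)$, plus $o(1)$. By compactness of $\Theta$, or of its edge, none of these Wronskians vanishes on $(u_*,\delta]$.

If all initial Wronskians of $d+1$ functions are nonzero on an interval, then every nontrivial linear combination has at most $d$ zeros there, counted with multiplicity \cite[Chapter XI]{KS}. So $D^{(k)}$ has at most $d$ zeros. By Rolle's theorem, $D'$ has at most $d+k-1=r$ zeros.
\end{proof}

\begin{lm}\label{pos}
If the loop is not resonant, then $W_0,\dots,W_d$ have no zeros on $\Theta$. The same holds for a resonant loop with $\max\{\lambda^+,\lambda^-\}<\Lambda_r$, for some $\Lambda_r>1$.
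\end{lm}

\begin{proof}
If $\lambda^+\lambda^-\ne1$, then $k=d=1$, and $W_0=M_{10}$ and $W_1=M_{20}$ are clearly nonzero.

Otherwise a non-resonant loop has $\lambda^+=\lambda^-=1$. For $\alpha=j+\frac12<i$ we have $(\alpha)_i=(-1)^i\Gamma(i-\alpha)/\Gamma(-\alpha)$, where $\Gamma(\cdot)$ is Euler's function. Hence
\[
M_{ij}(\theta)=\frac{(-1)^i}{\Gamma(-j-\frac12)}\int_0^\infty s^{\,i-j-3/2}\bigl(e^{-s/\theta_1}+e^{-s/\theta_2}\bigr)\,ds,
\]
with the convention $e^{-s/0}=0$. Each of our determinants has rows $i_0,\dots,i_0+p$ and columns $0,\dots,p$, for some $i_0\ge p+1$. Remove the nonzero row and column factors and reverse the order of the columns. What remains is the matrix
\[
\Bigl(\int_0^\infty s^{\,i+j}\,s^{\,i_0-p-3/2}\bigl(e^{-s/\theta_1}+e^{-s/\theta_2}\bigr)\,ds\Bigr)_{0\le i,j\le p}.
\]
This is the Gram matrix of $1,s,\dots,s^p$ for a positive weight with finite moments, so it is positive definite.

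The last assertion follows because the $W_p$ are continuous in $(\lambda^+,\lambda^-,\theta)$ and $\Theta$ is compact.
\end{proof}

\section{Proof of Theorem~\ref{diagram}}

The parameters take all small values by Lemma~\ref{pert}. As $Z\to Z_0$, the zeros of $D$ tend to $0$, and so does the fixed point of $P^\pm$ when $\lambda^\pm\ne1$. Hence all the cycles found below lie in $\mathcal A$. Statement (1) follows from Lemma~\ref{zeros}(1) and $(P^\pm)'=\lambda^\pm+o(1)$. Statements (3a)--(3c) and \eqref{asy} are in Lemma~\ref{folds}. It remains to study $D$ on $(u_0,\delta]$. Here $r=1$, and $D(\delta)$ and $D'(\delta)$ have the sign of $\lambda^+\lambda^--1$.

If $\beta_0=0$, then $\gamma_0=B(0)=0$, and $D'=\varphi_1'$ has no zero by \eqref{last}. Since $\sgn D(u_0)=\iota$, statement (2) follows.

Let $\beta_0>0$. By Lemmas~\ref{wr} and~\ref{pos}, $D'$ has at most one zero, counted with multiplicity, and by Lemma~\ref{zeros}(3) it is negative next to $u_0$. If $\lambda^+\lambda^-<1$, then $D'<0$ throughout, which gives (3d). If $\lambda^+\lambda^->1$, then $D$ decreases to a nondegenerate minimum and afterwards increases to $D(\delta)>0$. The minimum has the sign of $\Delta$, which gives (3e).

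At a double crossing cycle put $X=(x-p^+)/\beta_0$ and $Y=(p^--x')/\beta_0$. The equation $R'(x)=1$ and the two equations \eqref{T} then become \eqref{double}. \qed

\section{Proofs of Theorems~\ref{main} and~\ref{sym}}

Put $[s]=1$ for $s=1$ and $[s]=0$ for $s=-1$. Let
\[
S=[s^+]+[s^-]+[s^0],\qquad K=m^++m^-+r-1+S .
\]
Reversal replaces $S$ by $3-S$. We begin with the upper bound.

\begin{lm}\label{upper}
Suppose that $Z$ has property {\bf(C)}. Then it has at most $r+1$ crossing cycles in $\mathcal A$. If $m^\pm<\infty$, it has at most $K$ cycles in $\mathcal A$ when $\beta_0>0$, and at most $m^++m^-+r+1$ when $\beta_0=0$.
\end{lm}

\begin{proof}
By Rolle's theorem $D$ has at most $r+1$ zeros in $J$, and $P^\pm-\mathrm{id}$ has at most $m^\pm$ zeros in $[-\delta,\delta]$. With Lemma~\ref{zeros}(1), this proves the first assertion and the case $\beta_0=0$.

Let $\beta_0>0$. Let $N_c$ be the number of zeros of $D$ in $(u_0,\delta]$, counted with multiplicity. Let $N^\pm$ be the number of standard cycles in $\Sigma^\pm$, increased by one if $p^\pm$ lies on a cycle. The total number of cycles is at most $N^++N^-+N_c$.

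If $\beta_\pm\le0$, every cycle counted in $N^\pm$ is a fixed point of $P^\pm$, so $N^\pm\le m^\pm$. If $\beta_\pm>0$ and $s^\pm=-1$, then $P^\pm$ has a fixed point in $(0,\delta)$. So for $\beta_\pm>0$ there are at most $m^\pm-1+[s^\pm]$ standard cycles in $\Sigma^\pm$. In all cases,
\begin{equation}\label{Npm}
N^\pm\le m^\pm+[s^\pm],\quad\text{with strict inequality if $\beta_\pm>0$ and $p^\pm$ lies on no cycle.}
\end{equation}

Suppose $\iota=1$. For one of the signs we have $\beta_\pm\ge b_\pm>a_\pm>0$ and $\nu_\pm>b_\mp$. By Lemma~\ref{folds}, $p^\pm$ lies on no cycle, so one of the inequalities \eqref{Npm} is strict. Also $N_c\le r+1$, and the signs of $D$ at $u_0$ and $\delta$ give $(-1)^{N_c}=(-1)^{r-1}s^0$. Hence $N_c\le r+[s^0]$, and the total is at most $K$.

Suppose $\iota\le0$. By Lemma~\ref{zeros}, $D$ is negative and decreasing just to the right of $u_0$. So $D'$ vanishes before the first zero of $D$ in $(u_0,\delta]$, and {\bf(C)} gives $N_c\le r$. Now $(-1)^{N_c}=(-1)^rs^0$, so $N_c\le r-1+[s^0]$. By \eqref{Npm} the total is again at most $K$.
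\end{proof}

For the lower bound we use two perturbations that preserve {\bf(H)}.

\begin{lm}\label{moves}
Let $j\ge1$ and let $\varepsilon$ be small. Below, $C=C(\varepsilon)$ is continuous and $C(0)>0$.
\begin{itemize}
\item[\rm(a)] Adding $\varepsilon u^j$ to $P_0^+$, to $P_0^-$, or to both, changes $R_0$ by $C\varepsilon x^{2j-1}+\mathcal O(x^{2j})$.
\item[\rm(b)] Pushing $Z_0^\pm$ forward by $\phi^\pm(x)=x\mp\varepsilon x^{2j}$ keeps $P_0^\pm$ and changes $R_0$ by $C\varepsilon x^{2j}+\mathcal O(x^{2j+1})$.
\end{itemize}
If $Z_0$ is symmetric, then {\rm(b)}, and {\rm(a)} applied to both maps, can be realized symmetrically.
\end{lm}

\begin{proof}
We have $T^\pm(x)=-\rho_\pm x+\cdots$ with $\rho_\pm=\sqrt{\lambda^\pm}$. In (a), formula \eqref{T} shows that $|T^\pm(x)|$ changes by a positive multiple of $\varepsilon|x|^{2j-1}$ to leading order. In (b), Lemma~\ref{pert} shows that $T^\pm(x)$ changes by $\mp\varepsilon(\rho_\pm+\rho_\pm^{2j})x^{2j}$ to leading order. In both cases the contributions to $T^-\circ T^+$ have the sign of $\varepsilon$.
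\end{proof}

\begin{lm}\label{lower}
Every loop satisfying {\bf(H)} with $r<\infty$, resonant or not, has $\Cyc_c\ge r+1$. If also $m^\pm<\infty$ and $S\ge2$, then $\Cyc\ge K$. For symmetric $Z_0$, symmetric perturbations suffice.
\end{lm}

\begin{proof}
We make finitely many perturbations, each so small that the hyperbolic cycles created earlier persist.

{\it Crossing cycles.} If $r\ge2$, use Lemma~\ref{moves} to add to $R_0$ a leading term $C\varepsilon x^{r-1}$ with $\varepsilon c^0<0$. This creates a simple fixed point near $-C\varepsilon/c^0>0$, that is, a hyperbolic crossing cycle. It lowers $r$ by one and keeps $s^0$. After $r-1$ such steps we have $\lambda^+\lambda^-\ne1$, and by reversal we may suppose $\lambda^+\lambda^->1$.

Now take $\beta_0>0$ small and $\beta_\pm=b_\pm$. This is possible because $b_\pm$ does not depend on $P^\pm$. Then $\iota=0$, and $\Delta<0$ by Lemma~\ref{zeros}(3). Increasing both $\beta_\pm$ slightly gives $\iota=1$ and keeps $\Delta<0$. Theorem~\ref{diagram}(3e) supplies two more crossing cycles, for a total of $r+1$.

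{\it All cycles.} Apply repeatedly the first of the following steps that is available.
\begin{itemize}
\item[(i)] If $2m^\pm-3\ge r$ for some sign, add $\varepsilon u^{m^\pm-1}$ to $P_0^\pm$, with $\sgn\varepsilon=s^\pm$. A simple fixed point appears near $-\varepsilon/c^\pm<0$, which is a hyperbolic standard cycle. The number $m^\pm$ drops by one. By Lemma~\ref{moves}(a), $r$ and the three signs are unchanged.
\item[(ii)] If $r\ge3$ is odd, apply Lemma~\ref{moves}(b) with $2j=r-1$ and $\varepsilon c^0<0$. A hyperbolic crossing cycle appears and $r$ drops by one. The numbers $m^\pm$ and the three signs are unchanged.
\item[(iii)] If $r=2j$, then $m^\pm\le j+1$ because (i) is not available. Since $S\ge2$, we can choose a sign with $s^\pm=1$. Add $\varepsilon u^j$ to $P_0^\pm$, with $\varepsilon>0$. Then $r$ drops by one and the new $s^0$ equals $1$. If the old $s^0$ was $1$, then the old $c^0$ was negative and a hyperbolic crossing cycle appears. Otherwise $S$ increases by one. If $m^\pm=j+1$, then $m^\pm$ also drops by one and a hyperbolic standard cycle appears. The signs $s^+,s^-$ are unchanged.
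\end{itemize}
Each step keeps $S\ge2$, lowers $m^++m^-+r$, and creates as many cycles as the amount by which $K$ decreases. The process ends with $r=m^+=m^-=1$. Then $S\ge2$ forces $\lambda^+\lambda^->1$, so $s^0=1$ and $K=3+[s^+]+[s^-]$.

Take $\beta_0>0$ and $0<\beta_\pm<a_\pm$, so that $\iota=-1$. Theorem~\ref{diagram} gives two one-zonal sliding cycles, one crossing cycle and $[s^+]+[s^-]$ standard cycles. These are the remaining $K$ cycles.

If $Z_0$ is symmetric, then $m^+=m^-$ and $s^+=s^-$. We apply Lemma~\ref{moves}(a) to both maps at once and take $\beta_+=\beta_-$ throughout.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By Lemmas~\ref{wr} and~\ref{pos}, property {\bf(C)} holds near $Z_0$ and near its reversal. Apply Lemmas~\ref{upper} and~\ref{lower} to both. We obtain $\Cyc_c=r+1$ and
\[
\Cyc=m^++m^-+r-1+\max\{S,3-S\}.
\]
The maximum is $3$ if the three signs agree and $2$ otherwise, which is \eqref{ct}.
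\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{sym}]
By symmetry $R_0=\widehat T\circ\widehat T$, where $\widehat T=-T^+$. By \eqref{T},
\[
h_0^+(-\widehat T(x))-h_0^+(-x)=c^+x^{2m}(1+\mathcal O(x))+2\mu x^{2n+1}(1+\mathcal O(x)),
\]
where the last term is flat if $n=\infty$. So $\widehat T(x)-x$ and $R_0(x)-x$ have order $r=\min\{2m,2n+1\}-1$.

If $n\ge m$, then $r=2m-1$ and $\sgn c^0=s^+$, so $s^0=s^+=s^-$. If $n<m$, then $r=2n$ and $\sgn c^0=\sgn\mu$, so $s^0=-\sgn\mu$. The theorem now follows from Theorem~\ref{main} and the last assertion of Lemma~\ref{lower}.
\end{proof}

\section{Proof of Theorem~\ref{res}}

Rotation by $\pi$ exchanges the two zones and keeps $r$, $s^0$ and $\beta_0$. So we may assume $\lambda^+=\lambda=1/\lambda^->1$. Then $m^\pm=1$, $s^+=1$, $s^-=-1$ and $r\ge2$. The composition of this rotation with the reversal preserves the normalization and changes the sign of $\beta_0$.

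\begin{lm}\label{norm}
For $Z$ near $Z_0$, the function $D$ has at most $2r+2$ zeros in $(u_*,\delta]$, counted with multiplicity. If $r=2$ and $\beta_+<0$, it has at most five.
\end{lm}

\begin{proof}
For $\sigma_1,\sigma_2\in\{+,-\}$ put
\[
D_{\sigma_1\sigma_2}=E+\sigma_1U\sqrt uB(u)+\sigma_2\sqrt vB(v).
\]
The product $\mathcal N$ of these four functions is a polynomial in $E$, $U^2uB(u)^2$ and $vB(v)^2$. So it is smooth on $J$, and its derivatives differ by $o(1)$ from their values at $(Z_0,0)$.

For $Z_0$, each factor has order exactly $\ell$ in $\sqrt u$. For even $\ell$ this is Lemma~\ref{form}(2). For odd $\ell$ the leading coefficient is $\gamma(\sigma_1\lambda+\sigma_2\lambda^{d+1/2})$, which is nonzero because $d\ge1$ and $\lambda>1$. Hence $\mathcal N^{(2\ell)}\ne0$ on $J$, and $\mathcal N$ has at most $2\ell$ zeros. Since $D=D_{++}$, the first assertion follows.

Let $r=2$ and $\beta_+<0$. Then $v=0$ at $u_*$, so $D_{-+}$ and $D_{--}$ agree there. At $\delta$ they have the opposite signs of $\gamma(\lambda^{3/2}-\lambda)$ and $-\gamma(\lambda^{3/2}+\lambda)$. So one of them vanishes in $J$, and this accounts for one of the at most six zeros of $\mathcal N$.
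\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{res}]
The bounds in (1) are Lemmas~\ref{lower} and~\ref{norm}. For $\lambda<\Lambda_r$, Lemma~\ref{pos} allows us to repeat the proof of Theorem~\ref{main}.

Let $r=2$, so that $k=2$ and $d=1$. Put $\rho=\sqrt\lambda$ and $z=\sqrt{\theta_2/\theta_1}$. Then $W_0=M_{20}<0$, and
\begin{align*}
W_1&=M_{20}M_{31}-M_{30}M_{21}\\
&=-\tfrac3{32}\lambda^2\theta_1^3\bigl[3(1+\rho^{-1}z^5)(1+\rho z)-(1+\rho^{-1}z^3)(1+\rho z^3)\bigr]=-\tfrac3{32}\lambda^2\theta_1^3\,w_\rho(z).
\end{align*}
At $\theta_1=0$ we have $W_1=-3\lambda^2/16\ne0$.

For $\rho\ge1$ and $0\le z\le\sqrt3$, formula \eqref{w} gives $w_\rho(z)\ge1$. For $z>\sqrt3$, $w_\rho(z)$ is positive at $\rho=1$ and decreases strictly to $-\infty$ as $\rho$ grows. So it vanishes at a unique $\rho(z)>1$. Since $\rho(z)\ge(2+2z^6)/(z^3-3z)$, the function $\rho(z)$ tends to infinity at both ends of $(\sqrt3,\infty)$. It therefore attains a minimum, which is $\sqrt{\lambda_*}$.

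For $\lambda<\lambda_*$ we conclude that $W_1\ne0$ on $\Theta$. The proof of Theorem~\ref{main} then gives $\Cyc_c=3$ and $\Cyc=5$. For every $\lambda>1$ we have $W_1\ne0$ on the edge $\theta_1=1$, where $z\le1$. So {\bf(C)} holds whenever $\beta_+\ge0$.

{\it At most five cycles for every $\lambda$.} We may assume $\beta_0\ge0$. If $\beta_+\ge0$, Lemma~\ref{upper} gives the bound. So let $\beta_+<0$. There is then no standard or grazing cycle in the upper zone. We have $D''=\gamma_0\varphi_0''+\varphi_1''$, where $\varphi_0''<0$ and $\varphi_1''$ has the sign of $\gamma$, by \eqref{lim}.

If $\beta_0=0$, then $\gamma_0=0$, so $D$ has at most two zeros in $J$. There is at most one further cycle, in the lower zone.

If $\beta_0>0$, there is at most one non-crossing cycle. It is standard for $\beta_-<0$, grazing for $\beta_-=0$, and passes through $p^-$ for $\beta_->0$. If there is none, Lemma~\ref{norm} gives the bound. If there is one, then $\iota\le0$ by Lemma~\ref{folds}, and $D<0$ just to the right of $u_0$. Recall that $\gamma_0<0$. For $\gamma>0$ we get $D''>0$, so there are at most two crossing cycles. For $\gamma<0$ we have $D(\delta)<0$, so $D$ has an even number of zeros in $(u_0,\delta]$, hence at most four.

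Thus $\Cyc_c\le\Cyc\le5$. Lemma~\ref{lower}, applied to $Z_0$ or its reversal, gives $\Cyc=5$.

{\it Five crossing cycles for $\lambda>\lambda_*$.} Fix real numbers $e_0,e_1,e_2$ and let $\varepsilon>0$ be small. Using Lemma~\ref{pert}, make three changes.
\begin{itemize}
\item Replace $P_0^+(u)$ by $P_0^+(u-\varepsilon^2)$.
\item Translate $Z_0^-$ horizontally by $\mathcal O(\varepsilon^2)$ so that $B(0)=e_2\varepsilon^2$. This is possible because $(h_0^-)''(0)\ne0$.
\item Add $\alpha_0+\alpha_1\,\mathrm{id}$ to $Q$. This subtracts $\alpha_0+\alpha_1A(u)$ from $E$. Since $A_0'(0)=1$ and $E_0=\mathcal O(u^2)$, we can choose $\alpha_0,\alpha_1\to0$ so that $E(\varepsilon^2)=e_0\varepsilon^3$ and $E'(\varepsilon^2)=e_1\varepsilon$.
\end{itemize}
By \eqref{D}, for each $\xi>1$ we have, as $\varepsilon\to0$,
\[
\varepsilon^{-3}D(\varepsilon^2\xi)\to G(\xi):=e_0+e_1(\xi-1)+e_2G_0(\xi)+\gamma G_1(\xi),
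\]
where $G_j(\xi)=\lambda\xi^{j+1/2}+(\lambda(\xi-1))^{j+1/2}$. Since $\beta_0=\mathcal O(\varepsilon^2)$, we have $\varepsilon^2\xi>u_0$ for small $\varepsilon$. So it suffices to choose the $e_i$ so that $G$ changes sign five times. Dividing by $\gamma$, we may take $\gamma=1$.

We have $G_0''<0$ and $G''=-G_0''\,(\varrho-e_2)$, where $\varrho=-G_1''/G_0''$. Also
\[
G_j^{(i)}(\xi)=(\xi-1)^{j+1/2-i}M_{ij}(1-1/\xi,1)\qquad(i>j).
\]
Hence $\varrho'(\xi)$ is a positive multiple of $w_\rho(z)$, with $z=\sqrt{\xi/(\xi-1)}$. The polynomial $w_\rho$ takes negative values, and by Descartes' rule it has at most two positive zeros. So it has exactly two, both simple and greater than $\sqrt3$. Therefore $\varrho$ has a nondegenerate local maximum at some $\xi_1>1$.

Take $e_2=\varrho(\xi_1)$, and choose $e_0,e_1$ so that $G(\xi_1)=G'(\xi_1)=0$. Then $G=-C(\xi-\xi_1)^4+\cdots$ with $C>0$, and $G(\xi_2)>0$ for some large $\xi_2$. Since $G_0''(\xi_1)\ne0$, for small $\omega>0$ we can add to $G$ a combination of $1,\xi,G_0$ whose $2$-jet at $\xi_1$ is $C\bigl(5\omega^2(\xi-\xi_1)^2-4\omega^4\bigr)$. The new function satisfies
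\[
G(\xi_1+\omega s)=-C\omega^4(s^2-1)(s^2-4)+\mathcal O(\omega^5).
\]
Its signs at $s=-3,-\frac32,0,\frac32,3$ are $-,+,-,+,-$, and it is still positive at $\xi_2$. This gives five sign changes.

Finally, let $\lambda=\lambda_*$. Replace $P_0^\pm$ by $(1+\varepsilon)^{\pm1}P_0^\pm$. The loop stays resonant, and $r=2$ persists because $B_0$ is unchanged. Its multiplier now exceeds $\lambda_*$, so five crossing cycles occur arbitrarily close to $Z_0$ in this case too.
\end{proof}

\section{Example}

Every case of Theorem~\ref{sym} occurs in piecewise polynomial systems. Let $m,n\ge1$, let $c\ne0$, and let $\mu\ne0$ be small. Put
\[
F=x^2+(y-1)^2-1+\mu x^{2n+1},\qquad Z_0^+=(-F_y,F_x)+cF^m(F_x,F_y),
\]
and let $Z_0^-(x,y)=-Z_0^+(-x,-y)$.

Along $Z_0^+$ we have $\dot F=cF^m|\nabla F|^2$. So the oval of $F=0$ near the circle $x^2+(y-1)^2=1$ is an anticlockwise cycle of multiplicity $m$, with $s^+=\sgn c$. It meets $\Sigma$ only at $O$, where $f_0^+=g^+_{0x}=2$. Hence {\bf(H)} holds.

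Integrating $\dot F$ from the section $x=0$ gives $H^+=\Phi(F+\mathcal O(xF^m))$, where $\Phi$ is smooth with $\Phi(0)=0$ and $\Phi'(0)=1$. Therefore
\[
h_0^+(x)=\Phi\bigl(x^2+\mu x^{2n+1}+\mathcal O(x^{2m+1})\bigr).
\]
The first odd term is $\mu x^{2n+1}$ if $n<m$, and it has degree at least $2m+1$ otherwise.

By Theorem~\ref{sym}, for $n\ge m$ the loop has cyclicity $4m+1$ and crossing cyclicity $2m$. For $n<m$ the crossing cyclicity is $2n+1$, and the cyclicity is $2m+2n+2$ if $\mu c<0$ and $2m+2n+1$ if $\mu c>0$. In particular, for the double cycle $m=2$ with $n=1$, the cyclicity is eight or seven, according to the sign of $\mu c$.

\end{document}
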